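# Light propagation through tapered-gap wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider light in an empty gap between two perfectly conducting walls that follow half a catenoid. We prove that, with a suitable taper of the gap, this structure reproduces Maxwell's equations on the four-dimensional Ellis wormhole. One structure carries all the multipoles, with an explicit error that vanishes with the width. By contrast, the wave equation of a uniform surface of revolution cannot reproduce even two multipoles. The construction extends to every static spherically symmetric spacetime, arbitrarily close to a horizon, and to the scalar and axial gravitational wave equations. We also bound the phase and energy velocities at all frequencies without the WKB approximation, and find their asymptotic values at the frequency where that approximation diverges.

**Keywords:** analogue gravity, wormholes, curved waveguides

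## 0. Introduction

Light confined to a thin curved layer follows the geometry of the layer [1], so curved waveguides can bring gravitational geometries into the laboratory. After the fabrication of Flamm's paraboloid [2], Sabín [3] proposed a structure shaped as the embedding diagram of the Ellis wormhole [4,5]. Within the WKB approximation, he found that the phase velocity rises and the group velocity falls near the throat. Wormhole surfaces have since been built for elastic and optical waves [6,7]. More recent designs also account for the redshift. They include metallic geodesic lenses [8], photon-sphere microlasers [9] and elastic shells [10].

These surfaces give the right rays, but their waves live in two spatial dimensions. Their radial potentials therefore differ from those of the spacetime, most strongly for the lowest multipoles. Other approaches reproduce the true potentials, at a price. The de Laval nozzles of Ref. [11] have a different shape for each multipole. A Plebański medium [12] reproduces the full Maxwell system, but for the Ellis wormhole it needs equal permittivity and permeability that diverge at a point. Guvendi, Furtado and Mustafa [13] have recently shown that no finite, lossless, one-port version of this medium can have the correct reflection amplitude, because it lacks the second end of the wormhole.

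In this work we obtain the wave equation of the spacetime from the shape of two walls alone. The idea is to place in the laboratory a thin three-dimensional wedge of the wormhole, rather than a two-dimensional slice. The wedge carries every radiative multipole exactly, and it fits into Euclidean space with arbitrarily small distortion. Starting from the vector Maxwell equations, we bound the error that this distortion causes. We then extend the design to other spacetimes and spins, and obtain rigorous counterparts of the velocity formulas of Ref. [3].

Letting thickness stand for a missing dimension is an old idea. It appears in Jacobsen's electrical analogue of axisymmetric torsion [14] and in wedge-shaped electrolytic tanks. Tapered waveguides have also been used in transformation optics [15]. Thin conducting shells were compared with a product geometry in Ref. [16] and by Ferraresso and Provenzano [17]. The latter prove that, for constant width, the Maxwell eigenvalues converge to those of the surface Laplacian. To our knowledge, the wedge construction for curved spacetimes and the error bound for widths that vary and close at the edges are new.

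## 1. Wormhole spacetimes and their multipoles

We set $c=1$. A static spherically symmetric spacetime has the metric [5]

$$ds^2=-e^{2\Phi}dt^2+dl^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\tag{1}$$

where $\Phi$ and $r$ depend on the proper distance $l$. Define $dx=e^{-\Phi}dl$ and $R=re^{-\Phi}$. Then

$$ds^2=e^{2\Phi}\left(-dt^2+g+\rho^2d\phi^2\right),\qquad g=dx^2+R^2d\theta^2,\qquad \rho=R\sin\theta .\tag{2}$$

Primes will denote derivatives with respect to $x$. For the Ellis wormhole of throat radius $b_0$,

$$\Phi=0,\qquad R=r=\sqrt{b_0^2+x^2}.\tag{3}$$

Maxwell's equations are conformally invariant, so the factor $e^{2\Phi}$ in Eq. (2) drops out. For a vector potential $u(t,x,\theta)\,d\phi$, the action is proportional to $\int(\dot u^2-|\nabla u|^2)\rho^{-1}dA\,dt$. The gradient and the area element are those of $g$. The field equation is therefore

$$\ddot u=\rho\,\mathrm{div}\left(\rho^{-1}\nabla u\right).\tag{4}$$

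Setting $u=\psi(t,x)\sin^2\theta\,P_\ell^{(1)}(\cos\theta)$, where $P_\ell^{(j)}$ is the $j$-th derivative of the Legendre polynomial, we get

$$\ddot\psi=\psi''-\frac{\ell(\ell+1)}{R^2}\psi,\qquad \ell=1,2,\dots\tag{5}$$

This is the usual electromagnetic master equation [13,18]. The other azimuthal numbers follow from these solutions by rotations and superposition, and the other parity follows by electric–magnetic duality. Thus Eq. (4) contains all the radiative Maxwell dynamics of the spacetime, and it is the equation that we want to simulate.

## 2. Embedding wormhole surfaces

Let $\Sigma$ be the meridian region $x_-<x<x_+$, $0<\theta<\pi$, with metric $g$. For any constant $\nu>\max|R'|$, the map

$$X(x,\theta)=\left(\frac R\nu\cos\nu\theta,\ \frac R\nu\sin\nu\theta,\ z(x)\right),\qquad z'=\sqrt{1-R'^2/\nu^2},\tag{6}$$

is an isometric immersion of $\Sigma$ in Euclidean space. If $\nu<2$ it sweeps less than a full turn, and is an embedding.

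For the Ellis wormhole we can take $\nu=1$. Then $z=b_0\,\mathrm{arcsinh}(x/b_0)$, and we obtain half of the catenoid of Ref. [3], with principal curvatures $\pm b_0/R^2$. Note that the arc length along a meridian is $x$, not the height $z$. The metric $dz^2+b_0^2\cosh^2(z/b_0)\,d\phi^2$ used in Ref. [3] has constant curvature, and it approximates the catenoid only near the throat.

Correcting the coordinate is not enough to recover Eq. (5). A uniform film is described by $\ddot u=\Delta u$ on its surface [1,17]. On a surface $dx^2+\alpha(x)^2d\phi^2$, the substitution $u=\alpha^{-1/2}\psi\,e^{im\phi}$ gives the radial potential

$$V_m=\frac{m^2}{\alpha^2}+\frac{(\sqrt\alpha)''}{\sqrt\alpha}.\tag{7}$$

On the catenoid, $V_m=(m^2-\tfrac14)/R^2+3b_0^2/(4R^4)$. For the dipole, the true barrier height is $2/b_0^2$. The catenoid gives $(m^2+\frac12)/b_0^2$, which is wrong by at least 25% for every integer $m$. No other profile removes the discrepancy.

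**Proposition 1.** *Suppose that, on some interval, $V_{m_i}=\ell_i(\ell_i+1)/R^2$ for two different multipoles $\ell_1,\ell_2$ and some real $m_1,m_2$. Then $R$ is a polynomial in $x$ of degree at most two on that interval.*

*Proof.* Subtracting the two identities shows that $\alpha/R$ is constant. Either identity then says that $R^2(\sqrt R)''/\sqrt R=(2RR''-R'^2)/4$ is constant. Differentiating gives $RR'''=0$. ∎

This excludes the Ellis wormhole. It also excludes Schwarzschild spacetime, where $R$ is analytic in $x$ and grows exponentially towards the horizon. A nondispersive index $n(x)$ in the scalar equation does not help, since it only multiplies the surface metric by $n^2$.

## 3. Tapered gaps in the laboratory

We now let the thickness vary. Let $\mathbf n$ be the unit normal of the embedded surface and $S$ its shape operator. Let $h$ be smooth on $\overline\Sigma$ and positive in $\Sigma$, with maximum $h_*$. It may vanish at the edges. The gap is the image of

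$$F(\sigma,\tau)=X(\sigma)+\tau\,h(\sigma)\,\mathbf n(\sigma),\qquad \sigma\in\Sigma,\quad |\tau|<\tfrac12 .\tag{8}$$

We take $h$ small enough for $F$ to be one-to-one. The gap is empty, and its whole boundary is a perfect conductor.

We compare the gap with the reference metric

$$G_0=g+h^2d\tau^2.\tag{9}$$

The reason for this choice is that, **for $h=\epsilon\rho$ and $\phi=\epsilon\tau$, $G_0$ is exactly the wedge $|\phi|<\epsilon/2$ of the spatial metric in Eq. (2).**

Differentiating Eq. (8) gives $dF=(1-\tau hS)\,dX+\mathbf n\,(h\,d\tau+\tau\,dh)$. In orthonormal frames of $G_0$ and of the laboratory, the Jacobian is

$$J=1+\tau N,\qquad N=\begin{pmatrix}-hS&0\\(\nabla h)^T&0\end{pmatrix},\qquad \delta:=\sup_\Sigma\|N\|,\tag{10}$$

where $\|N\|$ is the operator norm.

We pull back the fields $E,H$ as one-forms. The laboratory equations then become Maxwell's equations for $G_0$, with permittivity and permeability both equal to

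$$1+K=\det J\,(J^TJ)^{-1}.\tag{11}$$

To bound $K$, note that $\det J=\det(1-\tau hS)$ and $\|hS\|\le\delta$. Expanding $J^{-1}$ and its transpose in Neumann series, we see that the Taylor coefficients of $1+K$ in $\tau$ are bounded in norm by those of

$$\frac{(1+\delta\tau)^2}{(1-\delta\tau)^2}=1+4\sum_{j\ge1}j\,(\delta\tau)^j .$$

Let $\overline K$ be the average of $K$ over $\tau$, to which odd powers do not contribute. For $\delta\le1/10$,

$$\|K\|\le\frac{2\delta}{(1-\delta/2)^2}\le\frac94\delta,\qquad \|\overline K\|\le\frac{2\delta^2}{(1-\delta^2/4)^2}\le\frac94\delta^2 .\tag{12}$$

The distortion is of first order, but its average across the gap is of second order.

## 4. Wave equations

For fields $U=(E,H)$, let $\|U\|$ be the $L^2$ norm for $G_0$, so that $\|U\|^2/2$ is the reference energy. Let $\mathcal C$ be the closure of the curl on smooth, compactly supported fields. This imposes the perfect-conductor condition and needs no smoothness of the edges. Since $J$ and $J^{-1}$ are bounded, it is the same condition in the laboratory and in the reference geometry.

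The operator $A(E,H)=(\mathcal C^*H,-\mathcal CE)$ is skew-adjoint. The reference and laboratory equations are, respectively,

$$\dot U_0=AU_0,\qquad (1+K)\dot U=AU .\tag{13}$$

### 4.1. The fundamental mode

Let $P_E$ keep the $\tau$-average of the normal component of $E$. Let $P_H$ keep the $\tau$-averages of the tangential components of $H$. Put $P=P_E\oplus P_H$ and $Q=1-P$. We call the fields in the range of $P$ TEM fields.

**Lemma 1.** *$P$ commutes with $A$. On the range of $Q$, the operator $A$ has no frequencies with $0<|\omega|<\pi/h_*$.*

*Proof.* For a smooth, compactly supported $E=E_\parallel+E_\tau d\tau$,

$$dE=d_\Sigma E_\parallel+(d_\Sigma E_\tau-\partial_\tau E_\parallel)\wedge d\tau .\tag{14}$$

The second term gives the tangential part of the curl, and its average is $d(\overline{E_\tau}\,d\tau)$. The form $\overline{E_\tau}\,d\tau$ lies in the domain of $\mathcal C$, because multiplying it by a cutoff in $\tau$ just multiplies its curl by the same cutoff. Hence $P_H\mathcal C\subset\mathcal CP_E$. Taking adjoints gives $P_E\mathcal C^*\subset\mathcal C^*P_H$, so $P$ commutes with $A$.

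For the second claim, apply $1-P_E$ to smooth, compactly supported fields. The resulting fields $E$ form a core for $\mathcal C$ on the range of $1-P_E$, and they have $\overline{E_\tau}=0$. The function $\lambda=\int_{-1/2}^\tau E_\tau\,d\tau$ vanishes on the boundary, so $d\lambda\in\ker\mathcal C$. The field $\tilde E=E-d\lambda$ is tangential and vanishes at $\tau=\pm\frac12$.

By Eq. (14), $|d\tilde E|\ge|\partial_\tau\tilde E|/h$. Poincaré's inequality in $\tau$ now gives

$$\mathrm{dist}(E,\ker\mathcal C)\le\|\tilde E\|\le\frac{h_*}{\pi}\|\mathcal CE\| .$$

The nonzero spectra of $\mathcal C^*\mathcal C$ and $\mathcal C\mathcal C^*$ coincide, and the claim follows. ∎

Consider a TEM field with potential $u(t,\sigma)\,d\tau$, so that $E=-\dot u\,d\tau$ and $B=du\wedge d\tau$. Its energy is $\frac12\int(\dot u^2+|\nabla u|^2)h^{-1}dA$, and the reference equation reduces exactly to

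$$\ddot u=h\,\mathrm{div}\left(h^{-1}\nabla u\right).\tag{15}$$

The voltage across the gap is $-\dot u$. For $h=\epsilon\rho$, Eq. (15) is Eq. (4).

We must check the boundary condition at an edge where the gap closes. Let $d$ be the distance to the edge. In all our designs $h$ is comparable to $d^{2j-1}$, with $j=1$ or $2$. The solutions of interest and their time derivatives are $O(d^{2j})$, with gradients $O(d^{2j-1})$. Cutting such a function off in $d<a$ changes it by $O(a^{2j})$ in the squared norm $\int(u^2+|\nabla u|^2)h^{-1}dA$. Therefore these solutions lie in the domain of $A^2$ as long as they vanish near the end walls.

### 4.2. The error of the simulation

Let $U_0$ be a TEM solution in the domain of $A^2$, normalized by $\|U_0\|=1$. We define its characteristic frequency by $\omega^2=\|\ddot U_0\|$, which is constant in time. Then

$$\|\dot U_0\|^2=-\langle\ddot U_0,U_0\rangle\le\omega^2 .$$

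Let $U$ be the laboratory field with the same initial $D$ and $B$, that is, $(1+K)U(0)=U_0(0)$. With this choice $U$ satisfies both Gauss laws whenever $U_0$ does.

**Theorem 1.** *Let $t\ge0$.*

*(a) For any map $F$ with $\|K\|\le\eta<1$,*

$$\|U(t)-U_0(t)\|\le\frac{\eta}{1-\eta}(1+\omega t).\tag{16}$$

*(b) For the gap (8), if $\delta\le1/10$ and $\omega h_*\le\pi$,*

$$\|U(t)-U_0(t)\|\le14\,\delta+\delta\,(16\,\delta+\omega h_*)\,\omega t .\tag{17}$$

*Proof.* The laboratory evolution conserves $\langle U,(1+K)U\rangle$. Duhamel's formula shows that a solution of $(1+K)\dot Z=AZ+f$ obeys

$$\|Z(t)\|\le\sqrt{\frac{1+\eta}{1-\eta}}\,\|Z(0)\|+\frac1{1-\eta}\int_0^t\|f\|\,dt .\tag{18}$$

Write $U=U_1+U_2$, where both terms solve the laboratory equation and $U_1(0)=U_0(0)$. Then $U_2(0)=-(1+K)^{-1}KU_0(0)$, and energy conservation gives $\|U_2(t)\|\le\eta/(1-\eta)$.

For (a), apply Eq. (18) to $Z=U_1-U_0$, for which $Z(0)=0$ and $f=-K\dot U_0$.

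For (b), take $\eta=9\delta/4\le0.225$ and $\mu=\omega h_*/\pi\le1$. Let $Q_0$ project onto the part of $\ker A$ in the range of $Q$. Let $A^+$ be the inverse of $A$ on the range of $Q-Q_0$, extended by zero. By Lemma 1, $\|A^+\|\le h_*/\pi$. We introduce the correction

$$W=-Q_0KU_0+A^+K\dot U_0 .$$

It satisfies

$$AW=(Q-Q_0)K\dot U_0,\qquad \|W\|\le\eta(1+\mu)\le\tfrac92\delta,\qquad \|\dot W\|\le\tfrac92\delta\omega .$$

Now set $Z=U_1-U_0-W$. Then $Z(0)=-W(0)$, and

$$f=-K\dot U_0-\dot W-K\dot W+AW=-PK\dot U_0-A^+K\ddot U_0-K\dot W .$$

Since $\dot U_0$ is independent of $\tau$, we have $PK\dot U_0=P\overline K\dot U_0$. Eq. (12) therefore gives

$$\|f\|\le\omega\left(\tfrac94\delta^2+\tfrac94\delta\mu+\tfrac{81}8\delta^2\right).$$

Dividing by $1-\eta\ge0.775$ yields at most $\omega\delta(16\delta+\omega h_*)$, which is the coefficient of $t$ in Eq. (17). The remaining contributions come from $W(t)$, $Z(0)$ and $U_2$. They add up to at most $(4.5+5.7+3)\delta<14\delta$. ∎

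## Results

### The Ellis wormhole

Take the half catenoid $|x|<L$, $0<\theta<\pi$, and the width

$$h=\epsilon\sqrt{b_0^2+x^2}\,\sin\theta .\tag{19}$$

This is $\epsilon$ times the distance to the plane that cuts the catenoid in half.

Since $S^2=b_0^2/R^4$ is a multiple of the identity, Eq. (10) gives

$$\|N\|^2=\frac{h^2b_0^2}{R^4}+|\nabla h|^2=\epsilon^2\left(\frac{b_0^2}{R^2}\sin^2\theta+\frac{x^2}{R^2}\sin^2\theta+\cos^2\theta\right)=\epsilon^2 .$$

Thus $\delta=\epsilon$, whatever the length of the structure, and $h_*=\epsilon R(L)$.

The meridian of the catenoid is convex, has curvature at most $1/b_0$, and stays at least $b_0$ from the axis. Hence $F$ is one-to-one when $h_*<2b_0$.

A smooth field $u\,d\phi$ on the wormhole has $u=O(\rho^2)$ and $\nabla u=O(\rho)$ at the axis. By Section 4.1, its restriction to the wedge is a TEM solution of the reference problem. Theorem 1(b) now gives our main result.

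**Theorem 2.** *Consider any smooth solution of Maxwell's equations on the Ellis wormhole with potential $u(t,x,\theta)\,d\phi$, supported in $|x|<L$ for $0\le t\le T$. Let $U_0$ be its restriction to the wedge $|\phi|<\epsilon/2$, and let $\omega$ be its characteristic frequency. Let $U$ be the field in the gap (19) with the same initial $D$ and $B$. If $\epsilon\le1/10$, $\epsilon R(L)<2b_0$ and $\epsilon\omega R(L)\le\pi$, then for $0\le t\le T$*

$$\frac{\|U(t)-U_0(t)\|}{\|U_0\|}\le14\,\epsilon+\epsilon^2\left(16+\omega R(L)\right)\omega t .\tag{20}$$

The shape does not depend on the multipole or on the frequency, and the wavelength need not be small compared with the throat. Both sides of the wormhole are present, so the one-port obstruction of Ref. [13] does not apply. The reflected pulse, the transmitted pulse and the ringdown are all reproduced, in amplitude and in phase.

For example, take $\epsilon=10^{-3}$, $L=30b_0$ and $\omega b_0=2$, with a pulse initially in $|x|<10b_0$. Then Eq. (20) guarantees an error below 2% up to $t=20b_0$.

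### Other spacetimes and other spins

For a positive function $w(x)$ and $j=1$ or $2$, take

$$h=\epsilon\,\frac{R}{w^2}\,\sin^{2j-1}\theta ,\tag{21}$$

with any dimensional constant absorbed in $\epsilon$. Eq. (15) becomes

$$\ddot u=w^{-2}(w^2u')'+R^{-2}\left[(1-\xi^2)u_{\xi\xi}+2(j-1)\xi u_\xi\right],\qquad \xi=\cos\theta .$$

Differentiating Legendre's equation $j$ times shows that $Y_\ell=(1-\xi^2)^jP_\ell^{(j)}(\xi)$, with $\ell\ge j$, is an eigenfunction of the operator in brackets. Its eigenvalue is $j(j-1)-\ell(\ell+1)$. These functions are $\sin^j\theta$ times the associated Legendre functions, so they are complete for the weight $\sin^{1-2j}\theta$.

With $u=\psi Y_\ell/w$ we obtain

$$\ddot\psi=\psi''-V\psi,\qquad V=\frac{\ell(\ell+1)-j(j-1)}{R^2}+\frac{w''}{w}.\tag{22}$$

Three choices give the standard master equations:

| Field | $w$ | $j$ | Potential $V$ | Multipoles |
|---|---|---|---|---|
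| Massless scalar | $r$ | 1 | $\ell(\ell+1)/R^2+r''/r$ | $\ell\ge1$ |
| Electromagnetic | $1$ | 1 | $\ell(\ell+1)/R^2$ | $\ell\ge1$ |
| Axial gravitational | $1/r$ | 2 | $(\ell-1)(\ell+2)/R^2+r(1/r)''$ | $\ell\ge2$ |

For Schwarzschild spacetime the last row is the Regge–Wheeler potential $(1-2M/r)\left[\ell(\ell+1)/r^2-6M/r^3\right]$ [19]. For the Ellis wormhole it is the axial potential $\ell(\ell+1)/r^2-3b_0^2/r^4$ [20].

It remains to fit $\Sigma$ into the laboratory. For Schwarzschild spacetime,

$$R'=\frac{1-3M/r}{\sqrt{1-2M/r}} .$$

The usual embedding, with $\nu=1$, therefore stops at $r=9M/4$ [21]. We can go beyond it because we need only a meridian strip, and only an approximate isometry.

**Theorem 3.**

*(a) Take any metric (1), any compact interval on which $r>0$ and $\Phi$ are smooth, and any row of the table. For all small $\epsilon$ there is a gap whose TEM reference problem is Eq. (22), for all the listed multipoles. Its error is at most $C\epsilon(1+\omega t)$, where $C$ is independent of $\epsilon$ and of the field. If $|R'|<2$ on the interval, Theorem 1(b) applies with $\delta=O(\epsilon)$.*

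*(b) Take any static axisymmetric spacetime conformal to $-dt^2+g+\rho^2d\phi^2$, and any compact orientable meridian region on which $g$ and $\rho$ are smooth. For every $\eta\in(0,1)$ there is a gap that reproduces the Maxwell fields $u\,d\phi$ in that region with the error (16).*

*Proof.* (a) If $|R'|<2$, choose $\max|R'|<\nu<2$ in Eq. (6). This gives an embedding, and Eq. (21) gives $\delta=O(\epsilon)$.

Otherwise, choose any $\nu>\max|R'|$ and roll the layer into a spiral:

$$F=X+(\beta+\tau h)\,\mathbf n,\qquad \beta=\nu h_*\theta/\pi .$$

For small $\epsilon$, the image lies in a tubular neighbourhood of the surface of revolution (6). Two distinct points of $\Sigma$ with the same image under $X$ have values of $\theta$ that differ by a nonzero multiple of $2\pi/\nu$. Their values of $\beta$ differ by at least $2h_*$, so $F$ is one-to-one.

The nonzero blocks of $J-1$ are now $-(\beta+\tau h)S$ and $(\nabla\beta+\tau\nabla h)^T$. Both are $O(\epsilon)$, and Theorem 1(a) applies.

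(b) Extend $g$ to a closed orientable surface. Embed that surface smoothly in $\mathbb R^3$, and shrink it until all tangent vectors are strictly shorter than they are in $g$. The Nash–Kuiper theorem [22] states that such an embedding can be uniformly approximated by $C^1$ isometric embeddings.

Smoothing one of these gives a smooth embedding $X$ whose induced metric is as close to $g$ as we wish. Fix $X$, and use Eq. (8) with $h=\epsilon\rho$. As $\epsilon\to0$, the relative difference between the laboratory metric and $G_0$ tends to that between the two surface metrics. Hence we can achieve $\|K\|\le\eta$, and Theorem 1(a) applies. ∎

For Schwarzschild spacetime, the condition $|R'|<2$ holds for $r>(1+2\sqrt7)M/3\approx2.10M$. The rolled gap reaches any $r>2M$. Part (b) needs no separation of variables, and it covers, for example, static configurations of several black holes on an axis.

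### Phase and energy velocities

We return to the Ellis wormhole and to Eq. (5), which the gap reproduces as $\epsilon\to0$. At frequency $k>0$,

$$\psi''+(k^2-V)\psi=0,\qquad V=\frac{\ell(\ell+1)}{b_0^2+x^2}.$$

Consider a wave sent through the throat from the left, normalized by $\psi\sim e^{ikx}$ as $x\to+\infty$. Put $y=|\psi|^2$. Flux conservation gives $\mathrm{Im}(\bar\psi\psi')=k$, so the local wavenumber is $k/y$.

The exact phase velocity, and the ratio of the energy flux to the energy density, are

$$v_{ph}=y,\qquad v_E=\frac{2k^2}{(k^2+V)y+|\psi'|^2}.\tag{23}$$

In the WKB approximation they reduce to $(1-V/k^2)^{-1/2}$ and to the group velocity $(1-V/k^2)^{1/2}$. These are the counterparts of the formulas of Ref. [3]. They have no meaning where $V\ge k^2$, whereas Eq. (23) is always defined.

**Theorem 4.**

*(a) For every $\ell\ge1$, $k>0$ and $x\ge0$,*

$$v_{ph}>1,\qquad v_E<\frac1{1+V/(2k^2)} .$$

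*Wherever $V<k^2$, we also have $v_{ph}<(1-V/k^2)^{-1}$.*

*(b) At the top of the barrier, where $\kappa:=kb_0=\sqrt{\ell(\ell+1)}$, the velocities at the throat satisfy*

$$v_{ph}(0)=\frac{\Gamma(1/4)^2}{2\pi}\sqrt\kappa\left[1+O\!\left(\frac{\ln\kappa}{\kappa}\right)\right],\qquad \frac1{v_{ph}(0)+\frac12}<v_E(0)<\frac1{v_{ph}(0)},\tag{24}$$

*where the error term refers to $\ell\to\infty$.*

*Proof.* (a) We use an energy identity, a classical tool for the amplitudes of oscillating solutions [23]. The quantity $|\psi'|^2+(k^2-V)y$ has derivative $-V'y$ and tends to $2k^2$. Therefore

$$|\psi'|^2+(k^2-V)y=2k^2-V-I,\qquad I(x)=\int_x^\infty(-V')(y-1)\,dx .\tag{25}$$

Since $|\psi'|^2=(k^2+y'^2/4)/y$, this can be written as

$$V(y-1)=I+\Theta,\qquad \Theta=\frac{k^2(y-1)^2+y'^2/4}{y}\ge0 .\tag{26}$$

Using $I'=V'(y-1)$, we find

$$(I/V)'=V'\Theta/V^2\le0\qquad (x\ge0).$$

Moreover, $|I|/V\le\sup_{[x,\infty)}|y-1|$, which tends to zero at infinity. The function $\Theta$ cannot vanish on a half-line, since $\psi$ would then be a free wave there. Hence $I>0$, and Eq. (26) gives $y>1$.

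Eq. (26) also gives $Vy>k^2(y-1)$, which is the upper bound on $v_{ph}$. Finally, the denominator of $v_E$ is at least $k^2(y+1/y)+Vy$, which exceeds $2k^2+V$.

(b) At the throat $V=k^2$, so Eq. (25) gives $0<|\psi'|^2<k^2$. Substitution in Eq. (23) proves the bounds on $v_E(0)$.

For $v_{ph}(0)$, we compare with a Bessel equation in the standard way [24]. For $x>0$, set

$$\zeta=\frac R{b_0}-1,\qquad p=R'=\frac{\sqrt{\zeta(\zeta+2)}}{1+\zeta},\qquad \chi=\sqrt p\,\psi .$$

The radial equation becomes

$$\chi_{\zeta\zeta}+\left(\kappa^2+\frac3{16\zeta^2}\right)\chi=q\chi,\qquad q=\frac{a_\zeta}2+\frac a{4\zeta}+\frac{a^2}4,\qquad a=\frac1{2(\zeta+2)}-\frac1{1+\zeta}.$$

In particular, $|q|\le1/[\zeta(1+\zeta)]$. For $q=0$, the outgoing solution is $\chi_0=\sqrt{\pi\kappa\zeta/2}\,H^{(1)}_{1/4}(\kappa\zeta)$, which satisfies $|\chi_0|^2\le C\min(1,\sqrt{\kappa\zeta})$. Up to a constant phase,

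$$\chi(\zeta)=\chi_0(\zeta)+\frac1\kappa\int_\zeta^\infty\mathrm{Im}\!\left[\overline{\chi_0(\zeta)}\,\chi_0(s)\right]q(s)\chi(s)\,ds .$$

Gronwall's inequality then gives, uniformly in $\zeta>0$,

$$\left|\frac\chi{\chi_0}-1\right|\le\exp\left(\frac1\kappa\int_0^\infty|q||\chi_0|^2ds\right)-1\le\exp\left(\frac{C\,[2+\ln(1+\kappa)]}{\kappa}\right)-1 .$$

As $\zeta\to0$, we have $p\sim\sqrt{2\zeta}$ and $|\chi_0|^2\sim\Gamma(1/4)^2\sqrt{\kappa\zeta}/(\sqrt2\,\pi)$. Taking the limit in $y=|\chi|^2/p$ proves Eq. (24). ∎

The superluminal phase velocity found in Ref. [3] is thus an exact property of the transmitted wave at every frequency, including the tunnelling regime. At the top of the barrier, the WKB formulas predict an infinite phase velocity and a complete stop at the throat. The actual values for high multipoles are $v_{ph}\approx2.09\sqrt{kb_0}$ and $v_E\approx0.478/\sqrt{kb_0}$.

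## 5. Conclusions

A uniform wormhole surface has the rays of the spacetime but not its wave equation, and no choice of profile repairs this. Tapering the gap does. With the width (19), the catenoid carries all the electromagnetic multipoles of the four-dimensional Ellis wormhole, within the error (20), and it needs no metamaterial. Other tapers give the scalar and axial gravitational equations of any static spherically symmetric metric. The scattering and ringdown of wormholes and black holes can therefore be compared on one platform with their true potentials, down to the lowest radiative multipoles.

The results concern linear waves on fixed backgrounds, over finite regions and times. Without spherical symmetry they cover only axisymmetric fields. They also assume perfect conductors of the exact shape. This is most realistic at microwave frequencies or with superconducting walls. In the visible range, the penetration depth and losses of real metals are not negligible in a subwavelength gap, and our bounds do not cover them. Including these effects is the remaining step towards a realization at the optical wavelengths considered in Ref. [3].
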